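\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Artin algebras with few differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an Artin local algebra over an algebraically closed field of characteristic zero.
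In 1994, Mohan Kumar asked whether the module of K\"ahler differentials $\Omega_A$ has length at least $\ell(A)-1$, with equality only for truncated polynomial rings in one variable.
We answer both parts in the negative.
Indeed, we construct algebras of unbounded length with $\ell(\Omega_A)=O(\ell(A)^{5/6})$, so no linear lower bound holds.
The inequality also fails for Gorenstein algebras, which answers his second question, on derivations.
In the opposite direction, we bound $\ell(A)$ explicitly in terms of $\ell(\Omega_A)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The module of K\"ahler differentials is a basic measure of how singular a scheme is.
On a reduced scheme of finite type over a field of characteristic zero, a function with vanishing differential is locally constant.
In this sense, there are at least as many differentials as functions modulo constants.
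For a scheme supported at one point, both spaces are finite-dimensional, and we can compare their dimensions.

Let $\kk$ be an algebraically closed field of characteristic zero.
By an \emph{Artin algebra}, we mean a commutative local $\kk$-algebra $(A,\mm)$ of finite dimension.
We write $\Omega_A$ for $\Omega^1_{A/\kk}$ and $\ell$ for the length of an $A$-module, which is its dimension over $\kk$.
The simplest example is $A=\kk[x]/(x^n)$, for which $\ell(\Omega_A)=\ell(A)-1$.
Mohan Kumar contributed the following two questions to the problem list of the 1994 Montreal conference on open algebraic varieties~\cite{MK95}.

\begin{question}[Mohan Kumar]\label{quest:MK}
Let $A$ be an Artin algebra.
\begin{enumerate}
\item Is $\ell(\Omega_A)\geq \ell(A)-1$, with equality if and only if $A\simeq\kk[x]/(x^n)$?
\item More generally, let $M$ be a finitely generated $A$-module. Is
\[
\ell(\Der_\kk(A,M))\geq \ell(M)-\ell(\soc M),
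\]
with equality if and only if $A\simeq \kk[x]/(x^n)$ and $M$ is free?
\end{enumerate}
\end{question}

For positively graded algebras, both inequalities follow from the existence of the Euler derivation (see Lemma~\ref{lem:graded}).
Without a grading, a non-constant element may have zero differential.
Such failures of the Poincar\'e lemma go back to the work of Reiffen~\cite{Rei67}.
For instance, if $f$ defines an isolated hypersurface singularity which is not quasi-homogeneous, then $f$ is non-zero in its Milnor algebra by a theorem of Saito~\cite{Sai71}, while $df=0$ there.
Gabber iterated this phenomenon to produce a non-reduced, non-noetherian algebra without differentials (see~\cite{MS21}).
Differentials of Artin algebras were also studied by Corti\~nas, Geller, and Weibel~\cite{CGW98}, in connection with Berger's conjecture on curves.

The existence of elements with zero differential does not decide Question~\ref{quest:MK}, because they compete with the non-exact forms.
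In embedding dimension $e$, the latter contribute at least $\binom{e}{2}$ to $\ell(\Omega_A)$, and often much more.
We are not aware of an earlier answer to either question.
The purpose of this article is to show that both answers are negative.

\subsection{The length of the module of differentials}
Our main theorem says that $\ell(\Omega_A)$ can be smaller than $\ell(A)$ by a power of $\ell(A)$, even when the nilpotency index is bounded.

\begin{theorem}\label{thm:main}
There are a constant $C$ and Artin algebras $(A_N,\mm_N)$, for $N\geq 1$, such that
\[
\mm_N^7=0,\qquad \ell(A_N)\geq N^6,\qquad\text{and}\qquad \ell(\Omega_{A_N})\leq CN^5.
\]
In particular, the ratio $\ell(\Omega_A)/\ell(A)$ takes arbitrarily small positive values.
\end{theorem}

If $M$ is the injective hull of the residue field, then $\ell(\Der_\kk(A,M))=\ell(\Omega_A)$ and $\ell(M)-\ell(\soc M)=\ell(A)-1$.
Hence, neither inequality in Question~\ref{quest:MK} can be repaired by a multiplicative constant.
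The proposed characterization of equality fails as well, as the case $s=0$ of the next statement shows.

\begin{theorem}\label{thm:all-values}
For every $s\in\zz$, there is an Artin algebra $A$ of embedding dimension at least two with $\ell(\Omega_A)=\ell(A)-1+s$.
\end{theorem}

The algebras $A_N$ are built from a finite configuration of points and lines.
Its key property is that no non-zero function on the points has the same sum along all lines.
Configurations of this kind were introduced by Greechie~\cite{Gre71} to construct orthomodular lattices without states.
In our setting, this property forces a socle element to have zero differential.
We then label the variables by elements of a finite abelian group, so that the socle grows faster than the module of differentials.

Nevertheless, the length of $\Omega_A$ does control the length of $A$.

\begin{theorem}\label{thm:lower-bound}
Let $A$ be an Artin algebra of embedding dimension $e$.
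If $\mm^t\Omega_A=0$, then $\ell(A)\leq (t+1)^e$.
In particular, writing $w=\ell(\Omega_A)$, we have $\ell(A)\leq (w+1)^{\sqrt{2w}}$.
\end{theorem}

\subsection{Gorenstein algebras}
The algebras $A_N$ have a large socle, and one may suspect that this is the only source of counterexamples.
The Gorenstein case has a further interest: there, $\ell(\Omega_A)$ equals the dimension of the automorphism group of $A$.
The inequality fails in this case too.

\begin{theorem}\label{thm:Gorenstein}
For every $s\geq 1$, there is a Gorenstein Artin algebra $A$ with
\[
\ell(\Omega_A)=\ell(\Der_\kk(A,A))=\dim\Aut(A)\leq \ell(A)-1-s.
\]
Thus, the inequality in Question~\ref{quest:MK}.(2) fails already for $M=A$.
\end{theorem}

\subsection{M\"obius algebras}
Theorem~\ref{thm:Gorenstein} comes from a second construction.
Let $V$ be a finite-dimensional vector space over $\ff_2$.
Its \emph{graded M\"obius algebra} $R(V)$ is a $\kk$-algebra with a basis indexed by the subspaces of $V$ (see Definition~\ref{def:Mobius}).
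These algebras appear in the work of Maeno and Numata~\cite{MN16} and of Huh and Wang~\cite{HW17} on matroids.
We show that they have as few non-exact forms as possible.

\begin{theorem}\label{thm:Mobius}
Let $f,g\in R(V)$ be homogeneous of degrees $i$ and $j$, with $i+j\geq 3$. Then
\[
g\,df=\frac{i}{i+j}\,d(fg)\quad\text{in }\Omega_{R(V)}.
\]
If an Artin algebra $A$ is a quotient of $R(V)$, then $\dim_\kk(\Omega_A/dA)\leq\binom{n}{2}$, where $n=|V|-1$.
\end{theorem}

The coefficient in this formula depends on the degree of $f$.
Therefore, identifying two homogeneous elements of different degrees kills the differentials of their multiples.
One relation is enough.
If $a,b,c\in \ff_2^{13}$ are linearly independent, then
\[
A=R(\ff_2^{13})/(x_a-x_bx_c)
\]
satisfies $\ell(\Omega_A)<\ell(A)-1$ (see Example~\ref{ex:one-relation}).

\section{Preliminaries}

This section fixes notation and collects the standard facts that we need about differentials, M\"obius algebras, and integral closure.

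\subsection{The defect}
For an Artin algebra $A$, the symbol $dA$ denotes the vector space of exact forms.
We set $Z(A):=\{f\in\mm \mid df=0\}$.

\begin{definition}
The \emph{defect} of $A$ is $\delta(A):=\ell(\Omega_A)-\ell(A)+1$.
\end{definition}

Since $dA\simeq\mm/Z(A)$, we have
\begin{equation}\label{eq:defect}
\delta(A)=\dim_\kk(\Omega_A/dA)-\dim_\kk Z(A).
\end{equation}

\begin{lemma}\label{lem:square-zero}
Let $A$ be an Artin algebra of embedding dimension $e$. Then
\[
\delta(A/\mm^2)=\binom{e}{2},\qquad \dim_\kk(\Omega_A/dA)\geq\binom{e}{2},\qquad\text{and}\qquad \ell(\Omega_A)\geq\binom{e+1}{2}.
\]
\end{lemma}

\begin{proof}
Write $B=A/\mm^2=\kk[x_1,\dots,x_e]/(x_1,\dots,x_e)^2$.
The module $\Omega_B$ is the quotient of $\bigoplus_i B\,dx_i$ by the elements $x_i\,dx_j+x_j\,dx_i$.
So the $dx_i$, together with the $x_i\,dx_j$ for $i<j$, form a basis of $\Omega_B$, and the $dx_i$ span $dB$.
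The inequalities follow from the surjection $\Omega_A\to\Omega_B$.
\end{proof}

\subsection{Graded algebras}
Let $A=\bigoplus_{i\geq0}A_i$ be a graded Artin algebra with $A_0=\kk$.
Then $\Omega_A$ is graded so that $d$ preserves degrees.
The \emph{Euler derivation} $E$ is multiplication by $i$ on $A_i$.
It induces an $A$-linear map $\iota\colon\Omega_A\to A$ with $\iota(df)=E(f)$.

\begin{lemma}\label{lem:graded}
Let $A$ be graded as above, of embedding dimension $e$.
Then $\delta(A)\geq\binom{e}{2}$, and the inequality in Question~\ref{quest:MK}.(2) holds for every $M$.
\end{lemma}

\begin{proof}
The map $E$ is bijective on $\mm$, so $Z(A)=0$.
The first claim follows from~\eqref{eq:defect} and Lemma~\ref{lem:square-zero}.
For the second one, send $u\in M$ to the derivation $f\mapsto E(f)u$.
The kernel of this map is $\soc M$.
\end{proof}

\subsection{M\"obius algebras}

\begin{definition}\label{def:Mobius}
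Let $V$ be a finite-dimensional $\ff_2$-vector space.
The algebra $R(V)$ has a $\kk$-basis $x_U$, indexed by the subspaces $U\subseteq V$, with multiplication
\[
x_Ux_W=\begin{cases}x_{U+W}&\text{if }U\cap W=0,\\ 0&\text{otherwise.}\end{cases}
\]
It is graded by $\deg x_U=\dim U$.
For $0\neq a\in V$, we abbreviate $x_{\langle a\rangle}$ to $x_a$. These elements generate $R(V)$.
We write $x_U^*$ for the dual basis of linear functionals.
\end{definition}

If $Y\subseteq V$ is a subspace, then $R(Y)$ is a subalgebra of $R(V)$.
The next lemma says that $R(Y)$ is Gorenstein, which is known~\cite{MN16}.
We include the short argument, due to Dowling and Wilson~\cite{DW75}.

\begin{lemma}\label{lem:duality}
Let $U\subseteq Y\subseteq V$ be subspaces.
There is a homogeneous element $f\in R(Y)$ of degree $\dim Y-\dim U$ such that $x_Y^*(fg)=x_U^*(g)$ for all $g\in R(V)$.
\end{lemma}

\begin{proof}
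Let $M$ be the matrix indexed by the subspaces of $Y$ with $M_{T,W}=1$ if $T+W=Y$, and $M_{T,W}=0$ otherwise.
In terms of the M\"obius function of the lattice of subspaces, we have
\[
M_{T,W}=\sum_{T+W\subseteq X\subseteq Y}\mu(X,Y).
\]
Hence $M=JDJ^{t}$, where $J$ is the unitriangular inclusion matrix and $D$ is diagonal with entries $\mu(X,Y)$.
These entries are $(-1)^c2^{c(c-1)/2}$, where $c=\dim Y/X$, so $M$ is invertible.

Group the subspaces by dimension.
We have $M_{T,W}=0$ if $\dim T+\dim W<\dim Y$, and the blocks with $\dim T+\dim W=\dim Y$ are square.
So each of these blocks is invertible.
Their entries are the numbers $x_Y^*(x_Tx_W)$.
This gives an element $f$ for which the identity holds for all $g\in R(Y)$.
If $g=x_T$ with $T\not\subseteq Y$, then both sides vanish.
\end{proof}

\subsection{Integral closure}
The following facts can be found in~\cite[Chapters 6, 8, and 11]{HS06}.
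We write $\mult$ for the Hilbert--Samuel multiplicity.

\begin{lemma}\label{lem:closure}
Let $(P,\mathfrak n)$ be a regular local ring of dimension $e\geq1$ with infinite residue field, and let $I$ be an $\mathfrak n$-primary ideal with integral closure $\overline I$.
\begin{enumerate}
\item An element of $P$ lies in $\overline I$ if and only if it lies in $I\mathcal O$ for every discrete valuation ring $\mathcal O$ of the fraction field that dominates $P$.
\item We have $\ell(P/I)\leq\mult(I)=\mult(\overline I)$.
\end{enumerate}
\end{lemma}

The inequality in (2) holds because $I$ contains a reduction generated by a regular sequence, whose colength is $\mult(I)$.

\section{Algebras from configurations}

We now prove Theorem~\ref{thm:main} and Theorem~\ref{thm:all-values}.
We begin with the configuration, which does not depend on $N$.

Write $[6]=\{1,\dots,6\}$.
A \emph{pattern} is one of the following $37$ subsets of $[6]\times[6]$, where $j,l\in[6]$ are distinct:
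\[
\tau_0:=\{(i,i)\mid i\in[6]\},\qquad
\tau_j:=\{(i,j)\mid i\neq j\},\qquad
\tau_{j,l}:=\bigl(\tau_j\setminus\{(l,j)\}\bigr)\cup\{(l,l)\}.
\]
Let $p=223$, a prime larger than $6\cdot37$.
Fix a map $g\mapsto\tau(g)$ from $\ff_p$ to the set of patterns which takes every value at least six times.

\begin{definition}
A \emph{point} is an element $a=(i,j,h)$ of $\mathcal P:=[6]\times[6]\times\ff_p$.
Its \emph{position} is $i$.
If $j\neq i$, we say that $a$ is \emph{marked}, with \emph{mark} $j$.
A \emph{line} is a set of the form
\[
L(g,h):=\{(i,j,h+ig)\mid (i,j)\in\tau(g)\},\qquad g,h\in\ff_p.
\]
We set $\sigma(a):=\{i,j\}$, and $\sigma(S):=\bigcup_{a\in S}\sigma(a)$ for $S\subseteq\mathcal P$.
\end{definition}

There are two kinds of lines.
A line with pattern $\tau_0$ has six points, one in each position, and none of them is marked.
Any other line has five points, one in each position except for some $j$.
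At least four of these five points are marked, and all the marks equal $j$.
In both cases, for a point $a\in L$ in position $i$ and a subset $S\subseteq L$, we get
\begin{equation}\label{eq:sigma}
\sigma(L)=[6],\qquad \sigma(L\setminus\{a\})=[6]\setminus\{i\},\qquad |\sigma(S)|\leq 6-|L\setminus S|.
\end{equation}

\begin{lemma}\label{lem:configuration}
The configuration has the following properties.
\begin{enumerate}
\item Two distinct points lie on at most one line.
\item Every point lies on at least two lines.
\item Let $\lambda$ be a function from $\mathcal P$ to a $\kk$-vector space. If $\sum_{a\in L}\lambda(a)$ does not depend on the line $L$, then $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct points of $L(g,h)$ have distinct positions $i$ and $i'$, and the values $h+ig$ and $h+i'g$ determine $g$ and $h$.
This gives (1).
Every pair $(i,j)$ belongs to some pattern, and each $g$ with that pattern gives a line through $(i,j,h)$.
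This gives (2).

For (3), we may compose with linear functionals and assume that $\lambda$ takes values in $\kk$.
Let $\zeta\neq1$ be a $p$-th root of unity, and set $\widehat\lambda(i,j):=\sum_h\zeta^{-h}\lambda(i,j,h)$.
Multiply the sum of $\lambda$ over $L(g,h)$ by $\zeta^{-h}$ and add over $h\in\ff_p$. We obtain
\[
\sum_{(i,j)\in\tau(g)}\widehat\lambda(i,j)\,\zeta^{ig}=0.
\]
So, for each pattern $\tau$, the polynomial $\sum_{(i,j)\in\tau}\widehat\lambda(i,j)z^{i-1}$ has at least six distinct roots.
Its degree is at most five, so it is zero.
Each $i$ occurs at most once in $\tau$, hence all the $\widehat\lambda(i,j)$ vanish.
As this holds for every $\zeta\neq 1$, the value $\lambda(i,j,h)=\lambda(i,j)$ is independent of $h$.

Comparing the patterns $\tau_j$ and $\tau_{j,l}$, we get $\lambda(l,j)=\lambda(l,l)$ for $l\neq j$.
Comparing $\tau_j$ and $\tau_0$, we then get $\lambda(j,j)=0$.
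Thus $\lambda=0$.
\end{proof}

Fix $N\geq1$ and let $\Gamma:=(\zz/N\zz)^6$.
For $J\subseteq[6]$, let $\Gamma_J\subseteq\Gamma$ be the subgroup of vectors supported on $J$.
Consider the polynomial ring over $\kk$ in the variables
\[
x_{a,\alpha},\qquad a\in\mathcal P,\quad\alpha\in\Gamma_{\sigma(a)}.
\]
The \emph{support} of a monomial $x_{a_1,\alpha_1}\cdots x_{a_k,\alpha_k}$ is the multiset $\{a_1,\dots,a_k\}$.
Its \emph{label} is $\alpha_1+\dots+\alpha_k\in\Gamma$.

\begin{definition}\label{def:AN}
The algebra $A_N$ is the quotient of this polynomial ring by the following relations.
A monomial is zero if its support has a repeated point or is not contained in a line.
Two monomials with the same label are equal if one of the following holds:
\begin{enumerate}
\item[(i)] their supports coincide;
\item[(ii)] their supports are $L\setminus\{a\}$ and $L'\setminus\{a\}$, for lines $L$ and $L'$ through a point $a$; or
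\item[(iii)] both supports are lines.
\end{enumerate}
\end{definition}

Every monomial of degree seven vanishes, so $A_N$ is an Artin algebra with $\mm_N^7=0$.
Let $S$ be a subset of a line.
The labels of the monomials with support $S$ are exactly the elements of $\Gamma_{\sigma(S)}$.
For $\gamma\in\Gamma_{\sigma(S)}$, we write $x_{S,\gamma}\in A_N$ for the common class of the monomials with support $S$ and label $\gamma$.

\begin{lemma}\label{lem:length}
We have $\ell(A_N)\geq N^6$.
\end{lemma}

\begin{proof}
Define a linear map $\Phi$ from the polynomial ring to the group algebra $\kk[\Gamma]$.
It sends a monomial to its label if the support is a line, and to zero otherwise.
By~\eqref{eq:sigma}, the map $\Phi$ is surjective.
We check that it kills the product of each relation with a monomial $\nu$.
This is clear for the monomial relations and for (i).
In case (ii), Lemma~\ref{lem:configuration}.(1) shows that the product of either monomial with $\nu$ has a line as support exactly when $\nu$ has support $\{a\}$.
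In case (iii), this happens exactly when $\nu=1$.
In both cases, the two products have the same label, so they have the same image.
Hence $\Phi$ factors through $A_N$.
\end{proof}

As a vector space, $\Omega_{A_N}$ is spanned by the forms $x_{S,\gamma}\,dx_{a,\alpha}$, where $S$ is a subset of a line.
The next lemma gives two rules for these forms.

\begin{lemma}\label{lem:rules}
Let $S$ be a subset of a line $L$, with $|S|\geq3$.
Let $a\in\mathcal P$, $\gamma\in\Gamma_{\sigma(S)}$, and $\alpha\in\Gamma_{\sigma(a)}$.
\begin{enumerate}
\item If $a\notin L$, then $x_{S,\gamma}\,dx_{a,\alpha}=0$.
\item If $a\in L$ has mark $j$, then $j\in\sigma(S)$, and $x_{S,\gamma-t}\,dx_{a,\alpha+t}$ is independent of $t\in\Gamma_{\{j\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $x=x_{a,\alpha}$, and let $u,v,w$ be three of the variables in a monomial representing $x_{S,\gamma}$.
The only line through two points of $S$ is $L$, so $uvx=uwx=vwx=0$.
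Therefore, $0=w\,d(uvx)=uvw\,dx$.

For (2), note that $L$ has at most one unmarked point.
So $S$ contains at least two points with mark $j$.
Set $F(t):=x_{S,\gamma-t}\,dx_{a,\alpha+t}$. We distinguish two cases.

\medskip
\noindent\textit{Case 1:} The point $a$ belongs to $S$.

Let $T=S\setminus\{a\}$, so that $j\in\sigma(T)$.
Write $\gamma=\beta+\varepsilon$ with $\beta\in\Gamma_{\sigma(a)}$ and $\varepsilon\in\Gamma_{\sigma(T)}$.
Differentiating $x_{a,\beta}\,x_{a,\alpha+t}=0$, we obtain
\[
F(t)=x_{T,\varepsilon-t}\,x_{a,\beta}\,dx_{a,\alpha+t}
=-x_{T,\varepsilon-t}\,x_{a,\alpha+t}\,dx_{a,\beta}
=-x_{S,\varepsilon+\alpha}\,dx_{a,\beta}.
\]
The last form does not involve $t$.

\medskip
\noindent\textit{Case 2:} The point $a$ does not belong to $S$.

Choose a marked point $b\in S$ and let $T=S\setminus\{b\}$. Again, $j\in\sigma(T)$.
Write $\gamma=\beta+\varepsilon$ with $\beta\in\Gamma_{\sigma(b)}$ and $\varepsilon\in\Gamma_{\sigma(T)}$.
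For $u\in\Gamma_{\{j\}}$, set
\[
G(u):=x_{T\cup\{a\},\,\varepsilon+\alpha-u}\,dx_{b,\beta+u}.
\]
Relation (i) gives $x_{a,\alpha+t}\,x_{b,\beta+u-t}=x_{a,\alpha}\,x_{b,\beta+u}$.
We differentiate this equality and multiply by $x_{T,\varepsilon-u}$ to get
\[
F(t)+G(u-t)=F(0)+G(u).
\]
Adding over all $u\in\Gamma_{\{j\}}$, we find $NF(t)=NF(0)$.
As $\kk$ has characteristic zero, the claim follows.
\end{proof}

\begin{proposition}\label{prop:top}
Let $S$ be a subset of a line $L$, with $|L\setminus S|\leq1$.
Then $x_{S,\gamma}\,\Omega_{A_N}=0$ for every $\gamma\in\Gamma_{\sigma(S)}$.
\end{proposition}

\begin{proof}
We must show that the forms $x_{S,\gamma}\,dx_{a,\alpha}$ vanish.

First, suppose that $S=L\setminus\{b\}$ with $b\neq a$.
By Lemma~\ref{lem:configuration}, there is a line $L'$ through $b$ that misses $a$.
By~\eqref{eq:sigma} and relation (ii), we have $x_{S,\gamma}=x_{L'\setminus\{b\},\gamma}$.
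Then Lemma~\ref{lem:rules}.(1) applies.

Next, we treat the case $S=L\setminus\{a\}$, for all $L$ and $a\in L$ simultaneously.
Fix $\eta\in\Gamma$.
For a point $a$ in position $i$, let $\eta_a$ be the projection of $\eta$ to $\Gamma_{\{i\}}$, and define
\[
\lambda(a):=x_{L\setminus\{a\},\,\eta-\eta_a}\,dx_{a,\eta_a}\in\Omega_{A_N},
\]
where $L$ is a line through $a$.
This makes sense by~\eqref{eq:sigma}, and it is independent of $L$ by relation (ii).
We claim that
\begin{equation}\label{eq:lambda}
x_{L\setminus\{a\},\gamma}\,dx_{a,\alpha}=\lambda(a)\qquad\text{whenever }\gamma+\alpha=\eta.
\end{equation}
Indeed, the $i$-th coordinate of $\gamma$ is zero, so $\alpha$ and $\eta_a$ have the same $i$-th coordinate.
If $a$ is unmarked, then $\alpha=\eta_a$.
If $a$ has mark $j$, then $\alpha-\eta_a\in\Gamma_{\{j\}}$, and we apply Lemma~\ref{lem:rules}.(2).

Apply the Leibniz rule to a monomial representing $x_{L,\eta}$. By~\eqref{eq:lambda}, we get
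\[
dx_{L,\eta}=\sum_{a\in L}\lambda(a)
\]
for every line $L$.
The left-hand side is independent of $L$ by relation (iii).
Hence $\lambda=0$ by Lemma~\ref{lem:configuration}.(3).
Since $\eta$ is arbitrary, this settles the case $S=L\setminus\{a\}$.
It also shows that $dx_{L,\eta}=0$.

Finally, suppose that $S=L$.
Then $x_{L,\gamma}\,x_{a,\alpha}=0$, so $x_{L,\gamma}\,dx_{a,\alpha}=-x_{a,\alpha}\,dx_{L,\gamma}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:length}, it remains to bound $\ell(\Omega_{A_N})$.
Let $C$ be the number of triples $(L,S,a)$, where $L$ is a line, $S\subseteq L$, and $a\in\mathcal P$.
This number is independent of $N$.
We show that, for each triple, the forms $x_{S,\gamma}\,dx_{a,\alpha}$ span a space of dimension at most $N^5$.

If $|L\setminus S|\leq1$, these forms vanish by Proposition~\ref{prop:top}.
If $|L\setminus S|\geq3$, there are at most $N^3$ choices for $\gamma$ by~\eqref{eq:sigma}, and at most $N^2$ choices for $\alpha$.

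Assume that $|L\setminus S|=2$. Then $|S|\geq3$, and there are at most $N^4$ choices for $\gamma$.
By Lemma~\ref{lem:rules}.(1), we may assume that $a\in L$. Let $i$ be its position.
It suffices to use the $N$ labels $\alpha\in\Gamma_{\{i\}}$.
This is automatic if $a$ is unmarked, and it follows from Lemma~\ref{lem:rules}.(2) if $a$ is marked.
We conclude that $\ell(\Omega_{A_N})\leq CN^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-values}]
By Theorem~\ref{thm:main}, the defect $\delta(A_N)$ tends to $-\infty$.
Since $\mm_N^7=0$, the embedding dimension $e_N$ of $A_N$ tends to infinity.
Choose $N$ with $e_N\geq2$ and $\delta(A_N)\leq s\leq\binom{e_N}{2}$.
Dividing repeatedly by a socle element in the square of the maximal ideal, we obtain surjections
\[
A_N=B_0\longrightarrow B_1\longrightarrow\dots\longrightarrow B_k=A_N/\mm_N^2,
\]
each of which lowers the length by one.
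All the $B_i$ have embedding dimension $e_N$.
The module $\Omega_{B_{i+1}}$ is a quotient of $\Omega_{B_i}$, so $\delta(B_{i+1})\leq\delta(B_i)+1$.
By Lemma~\ref{lem:square-zero}, we have $\delta(B_k)=\binom{e_N}{2}$.
Hence, the first $B_i$ with $\delta(B_i)\geq s$ has defect exactly $s$.
\end{proof}

\section{Differentials of M\"obius algebras}

In this section, $V$ is a finite-dimensional $\ff_2$-vector space and $R=R(V)$.
The following proposition can be read as a finite analogue of Gleason's theorem~\cite{Gle57}.
A pair $(H,a)$ as below is a rank one projection of $U$, and the relations of $R$ impose an additivity condition on such projections.

\begin{proposition}\label{prop:constant}
Let $U\subseteq V$ be a subspace of dimension $k\geq3$.
For every hyperplane $H\subset U$ and every $a\in U\setminus H$, we have $x_H\,dx_a=\frac1k\,dx_U$.
\end{proposition}

\begin{proof}
Suppose that $U=K\oplus\langle a\rangle\oplus\langle b\rangle$, with $a,b\neq0$.
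Differentiate $x_ax_b=x_{a+b}x_b$ and multiply by $x_K$. This gives
\begin{equation}\label{eq:basic}
x_{K+\langle b\rangle}\,(dx_{a+b}-dx_a)=\bigl(x_{K+\langle a\rangle}-x_{K+\langle a+b\rangle}\bigr)\,dx_b.
\end{equation}

Fix a hyperplane $H\subset U$ and a non-zero vector $b\in H$.
For $a\in U\setminus H$, set
\[
\Delta(a):=x_H\,(dx_{a+b}-dx_a).
\]
Any $c\in H\setminus\langle b\rangle$ lies in a complement $K$ of $\langle b\rangle$ in $H$.
For this $K$, the right-hand side of~\eqref{eq:basic} is unchanged when we replace $a$ with $a+c$.
Hence $\Delta(a+c)=\Delta(a)$.
As $\dim H\geq2$, the vector $b$ is a sum of two elements of $H\setminus\langle b\rangle$, so $\Delta(a+b)=\Delta(a)$.
However, $\Delta(a+b)=-\Delta(a)$ by definition. Thus $\Delta=0$.
Since $b$ is arbitrary, the form $\omega_H:=x_H\,dx_a$ does not depend on $a\in U\setminus H$.

It follows that the left-hand side of~\eqref{eq:basic} always vanishes.
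Therefore, $\omega_{K+\langle a\rangle}=\omega_{K+\langle a+b\rangle}$.
Any two distinct hyperplanes of $U$ can be written in this way, with $K$ their intersection.
So $\omega_H=\omega$ is also independent of $H$.
Finally, $x_U$ is the product of the $x_a$ over a basis of $U$, and the Leibniz rule gives $dx_U=k\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mobius}]
The part of $\Omega_R$ of degree $k\geq3$ is spanned by the forms $x_H\,dx_a$ with $\dim H=k-1$.
If $a\in H$, then $x_a$ divides $x_H$, and the form is a multiple of $x_a\,dx_a=\frac12d(x_a^2)=0$.
If $a\notin H$, then the form is exact by Proposition~\ref{prop:constant}.
So every homogeneous form of degree at least three is exact.

In particular, $g\,df=dh$ for some $h\in R$ of degree $i+j$.
Applying the map $\iota$ induced by the Euler derivation, we get $ifg=(i+j)h$. This is the required formula.

Forms of degree one are exact.
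In degree two, the forms $x_a\,dx_b+x_b\,dx_a$ are exact.
Hence $\Omega_R/dR$ is spanned by one form for each unordered pair of distinct non-zero vectors of $V$.
If $A$ is a quotient of $R$, then $\Omega_A/dA$ is a quotient of $\Omega_R/dR$, and the bound follows.
\end{proof}

We will use the theorem in the following form.

\begin{lemma}\label{lem:closed}
Let $A$ be a quotient of $R$.
Let $f,f'\in R$ be homogeneous of degrees $i>i'$, with the same image in $A$.
Let $g\in R$ be homogeneous of degree $j\geq1$, with $i'+j\geq3$.
Then the image of $fg$ lies in $Z(A)$.
\end{lemma}

\begin{proof}
In $\Omega_A$, we have $g\,df=g\,df'$ and $d(fg)=d(f'g)$.
Theorem~\ref{thm:Mobius} gives
\[
\left(\frac{i}{i+j}-\frac{i'}{i'+j}\right)d(fg)=0.
\]
The coefficient is non-zero because $j(i-i')\neq0$.
\end{proof}

\section{Gorenstein algebras}

Our Gorenstein algebras are quotients of $R(\ff_2^r)$ for large $r$.
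They are defined by a family of subspaces with small pairwise intersections.

\begin{lemma}\label{lem:packing}
Let $V=\ff_2^r$ with $r$ large enough.
We can attach to each $4$-dimensional subspace $U\subset V$ two subspaces $Y_U$ and $Y'_U$ containing $U$, of dimensions $14$ and $13$, so that any two members of the resulting family meet in dimension at most $8$.
\end{lemma}

\begin{proof}
The family has at most $2\cdot2^{4r}$ members, and we choose them one at a time.
Suppose that we need a subspace of dimension $k\in\{13,14\}$ containing $U$.
There are at least $2^{(k-4)(r-k)}$ candidates.
A candidate is excluded only if it contains a $9$-dimensional subspace of an earlier member.
Each earlier member has at most $c$ such subspaces, where $c$ is independent of $r$.
Each of these lies in at most $2^{(k-9)r}$ subspaces of dimension $k$.
So at most $2c\cdot2^{(k-5)r}$ candidates are excluded.
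For large $r$, some candidate remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gorenstein}]
Take $V$ and the family from Lemma~\ref{lem:packing}, and let $R=R(V)$.
Define
\[
\Phi:=\sum_{\dim U=4}\bigl(x^*_{Y_U}+x^*_{Y'_U}\bigr),\qquad
I:=\{f\in R\mid\Phi(fR)=0\},\qquad A:=R/I.
\]
The pairing $(f,g)\mapsto\Phi(fg)$ is non-degenerate on $A$.
So $A\simeq\Hom_\kk(A,\kk)$ as an $A$-module, that is, $A$ is Gorenstein.
It follows that
\[
\Der_\kk(A,A)=\Hom_A(\Omega_A,A)\simeq\Hom_\kk(\Omega_A,\kk).
\]
The left-hand side is the Lie algebra of the group scheme $\Aut(A)$, which is smooth in characteristic zero.
This proves the two equalities in the statement.

We now produce elements of $Z(A)$.
Fix a $4$-dimensional subspace $U$.
By Lemma~\ref{lem:duality}, there are $f\in R(Y_U)$ of degree $10$ and $f'\in R(Y'_U)$ of degree $9$ such that
\[
x^*_{Y_U}(fg)=x_U^*(g)=x^*_{Y'_U}(f'g)\qquad\text{for all }g\in R.
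\]
A subspace of dimension at least $9$ of one member of the family lies in no other member.
Hence, the remaining terms of $\Phi$ vanish on $fR$ and on $f'R$, respectively.
We obtain $\Phi(fg)=x_U^*(g)=\Phi(f'g)$, so $f$ and $f'$ have the same image in $A$.

Let $T\subset V$ be a $3$-dimensional subspace.
Choose a $4$-dimensional subspace $U\supset T$, and let $f$ be as above.
By Lemma~\ref{lem:duality}, there is $y\in R(U)$ of degree one with $x_U^*(yg)=x_T^*(g)$ for all $g\in R$.
Let $z_T\in A$ be the image of $fy$.
By Lemma~\ref{lem:closed}, we have $z_T\in Z(A)$.
Moreover, $\Phi(z_Tg)=x_T^*(g)$, so the elements $z_T$ are linearly independent.

Set $n=2^r-1$. The number of subspaces $T$ is $n(n-1)(n-3)/168$.
By~\eqref{eq:defect} and Theorem~\ref{thm:Mobius}, we conclude that
\[
\delta(A)\leq\binom n2-\frac{n(n-1)(n-3)}{168}.
\]
The right-hand side tends to $-\infty$ as $r$ grows.
\end{proof}

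\section{Bounding the length of the algebra}

The proof of Theorem~\ref{thm:lower-bound} differentiates along arcs, as in the classical argument showing that a function is integral over its Jacobian ideal (see~\cite[Chapter 7]{HS06}).

\begin{proof}[Proof of Theorem~\ref{thm:lower-bound}]
We may assume that $e\geq1$.
Write $A=P/I$, where $(P,\mathfrak n)$ is the local ring of $\mathbb A^e$ at the origin.
The hypothesis says that
\begin{equation}\label{eq:containment}
\mathfrak n^t\,\Omega_P\subseteq I\,\Omega_P+P\,dI.
\end{equation}
Let $\mathcal O$ be a discrete valuation ring of the fraction field of $P$ that dominates $P$.
By Cohen's structure theorem, its completion is $F[[z]]$ for a field $F$ containing $\kk$.
Differentiation with respect to $z$ restricts to a $\kk$-derivation $D\colon P\to F[[z]]$.

Let $a$ and $b$ be the minimal orders of elements of $\mathfrak n$ and of $I$, respectively. Both are positive.
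Choose $x\in\mathfrak n$ of order $a$.
In characteristic zero, we have $\ord(x^tDx)=(t+1)a-1$.
On the other hand, \eqref{eq:containment} gives $\ord(x^tDx)\geq b-1$.
Hence $(t+1)a\geq b$, that is, $\mathfrak n^{t+1}\subseteq I\mathcal O$.
By Lemma~\ref{lem:closure}, we get $\mathfrak n^{t+1}\subseteq\overline I$ and
\[
\ell(A)\leq\mult(\overline I)\leq\mult(\mathfrak n^{t+1})=(t+1)^e.
\]
For the last assertion, we can take $t=w$, and Lemma~\ref{lem:square-zero} gives $e\leq\sqrt{2w}$.
\end{proof}

\section{Examples and questions}

We close with two applications of Theorem~\ref{thm:Mobius} and two problems that our constructions leave open.

\begin{example}\label{ex:graded}
The bound $\delta(A)\geq\binom e2$ of Lemma~\ref{lem:graded} is attained in every socle degree.
Indeed, the algebra $R(\ff_2^r)$ has socle degree $r$ and embedding dimension $e=2^r-1$.
By Theorem~\ref{thm:Mobius} and Lemma~\ref{lem:graded}, its defect equals $\binom e2$.
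For $r=3$, the Hilbert function is $(1,7,7,1)$, and the module of differentials has length $15+21=36$.
\end{example}

\begin{example}\label{ex:one-relation}
We verify the counterexample announced in the introduction.
Let $V=\ff_2^{13}$, let $a,b,c\in V$ be linearly independent, and let $W=\langle a,b,c\rangle$. Set
\[
A:=R(V)/(x_a-x_bx_c).
\]
For each $8$-dimensional subspace $Y\supset W$, choose a complement $U$ of $W$ in $Y$, and let $z_Y\in A$ be the image of $x_Ux_a$.
By Lemma~\ref{lem:closed}, we have $z_Y\in Z(A)$.

To see that these elements are linearly independent, define a functional $\theta_Y$ on $R(V)$ by
\[
\theta_Y(x_T):=\begin{cases}
1&\text{if }a\in T\text{ and }T\oplus\langle b,c\rangle=Y,\\
1&\text{if }b,c\in T\text{ and }T\oplus\langle a\rangle=Y,\\
0&\text{otherwise.}
\end{cases}
\]
For any subspace $T$, both $\theta_Y(x_Tx_a)$ and $\theta_Y(x_Tx_bx_c)$ equal $1$ if $T\oplus W=Y$, and both vanish otherwise.
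So $\theta_Y$ descends to $A$.
Moreover, $\theta_Y(z_Y)=1$, and $\theta_Y(z_{Y'})=0$ for $Y'\neq Y$.

The subspaces $Y$ correspond to the $5$-dimensional subspaces of $V/W\simeq\ff_2^{10}$, and there are at least $2^{25}$ of these.
By~\eqref{eq:defect} and Theorem~\ref{thm:Mobius}, we get
\[
\delta(A)\leq\binom{2^{13}-1}{2}-2^{25}<0.
\]
\end{example}

Theorem~\ref{thm:lower-bound} forces $\ell(\Omega_A)$ to grow at least like $(\log\ell(A)/\log\log\ell(A))^2$, up to a constant factor.
Theorem~\ref{thm:main} shows that it can grow as slowly as $\ell(A)^{5/6}$.
We have not optimized this exponent.

\begin{question}
Is there a constant $\varepsilon>0$ such that $\ell(\Omega_A)\geq(\ell(A)-1)^{\varepsilon}$ for every Artin algebra $A$?
\end{question}

All of our counterexamples have many generators and many relations.
The method says nothing about the following two classes.

\begin{question}
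Does $\ell(\Omega_A)\geq\ell(A)-1$ hold when $A$ is a complete intersection, or when $A$ has embedding dimension two?
\end{question}

\end{document}
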